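\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ass}[theorem]{Assumption}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lb}{\langle}
\newcommand{\rb}{\rangle}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title[Optimal extrapolation in the variational setting]{Optimal extrapolation in the variational setting: non-symmetric and nonlinear operators, regularity, and compactness}
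\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study SPDEs on a Gelfand triple $(V,H,V^*)$ with coercivity constant $\lambda$ and drift bounded by $\Lambda$. For linear equations we extend the classical $L^2$-estimate to $L^q(\Omega;L^p(0,T;V))$ for all $p\geq2$ and $q>0$ with $\max\{p,q\}<2+\lambda/(\Lambda-\lambda)$. No symmetry is assumed, and the range cannot be enlarged. We also find the exact range for nonlinear coercive equations of any growth order $\alpha>1$ on reflexive Banach spaces.

If $V$ embeds compactly into $H$, we prove tightness in $C([0,T];H)$, uniformly over all such equations, for data which are merely uniformly integrable. These results answer two open problems of Bechtel and Veraar.
\end{abstract}

\maketitle

\section{Introduction}

The variational approach to stochastic evolution equations \cite{KR,LR} produces solutions from an energy estimate. This paper determines how much more integrability its hypotheses imply. We describe the linear case first.

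Let $V\hookrightarrow H\hookrightarrow V^*$ be a Gelfand triple of separable Hilbert spaces, real or complex, with norms $\|\cdot\|$, $|\cdot|$ and $\|\cdot\|_*$. Let $W$ be a cylindrical Brownian motion on a real separable Hilbert space $U$. The Hilbert--Schmidt norm of $\cL_2(U,H)$ is also written $|\cdot|$. On a finite interval $[0,T]$ consider
\begin{equation}\label{eq:LP}\tag{LP}
\mathrm{d}u+A(t)u\d t=f\d t+(B(t)u+g)\d W,\qquad u(0)=u_0.
\end{equation}
The processes $A,B,f,g$ are progressively measurable with values in $\cL(V,V^*)$, $\cL(V,\cL_2(U,H))$, $V^*$ and $\cL_2(U,H)$, and $u_0$ is $\cF_0$-measurable.

\begin{ass}\label{ass:lin}
For some $0<\lambda\leq\Lambda$ and $M\geq0$, and all $(t,\omega)$ and $v\in V$,
\[
\operatorname{Re}\lb Av,v\rb-\tfrac12|Bv|^2\geq\lambda\|v\|^2-M|v|^2,\qquad \|Av\|_*\leq\Lambda\|v\|.
\]
\end{ass}

Suppose that $u_0\in H$ and that $f,g$ are a.s.\ square integrable in time. Then the classical theory and localization give a unique solution with paths in $L^2(0,T;V)\cap C([0,T];H)$.

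For deterministic equations, Disser, ter Elst and Rehberg \cite{DER} showed that the $L^2$-estimate in time persists for $p$ near $2$. Bechtel and Veraar \cite[Theorems 1.2 and 2.2]{BV} proved the stochastic counterpart under the condition $A=A^*$: there is some $p_0>2$ such that $u$ can be estimated in $L^p(\Omega\times(0,T);V)$ for $p\in[2,p_0]$. From this they derived a universal compactness theorem. They asked whether their theorems hold without symmetry \cite[Problem 1.5]{BV} and for nonlinear monotone operators \cite[Problem 1.6]{BV}. They also raised the question of estimates in $L^2(\Omega;L^p(0,T;V))$ for large $p$.

For second order equations with transport noise, Agresti \cite[Appendix A]{Agr} has since proved Meyers estimates in time and space, with exponents near $2$. Higher moments in $\Omega$, without a gain in time, are obtained in \cite{GHV} under a moment-dependent coercivity condition. Brze\'zniak and Veraar \cite{BrV} discovered that some such restriction is needed, and computed the threshold for a model equation with constant coefficients.

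\subsection*{The optimal range for the linear problem}
Throughout, put
\[
\kappa:=\frac{\lambda}{\Lambda-\lambda}\in(0,\infty],\qquad
\X_\gamma:=(H,V)_{1-2/\gamma,\gamma}\ \ (\gamma>2),\qquad \X_2:=H.
\]

\begin{theorem}[Optimal extrapolation]\label{thm:lin}
Let Assumption \ref{ass:lin} hold, and let $2\leq p<2+\kappa$ and $0<q<2+\kappa$. Then the solution of \eqref{eq:LP} satisfies
\begin{align*}
&\|u\|_{L^q(\Omega;L^p(0,T;V))}+\|u\|_{L^q(\Omega;C([0,T];\X_p))}\\
&\quad\lesssim\|u_0\|_{L^q(\Omega;\X_p)}+\|f\|_{L^q(\Omega;L^p(0,T;V^*))}+\|g\|_{L^q(\Omega;L^p(0,T;\cL_2(U,H)))}.
\end{align*}
For $q=p$ the right-hand side also controls the norm of $u$ in
\begin{align*}
&L^p(\Omega;H^{\theta,p}(0,T;[H,V]_{1-2\theta})),&&\theta\in[0,\tfrac12),\\
&L^p(\Omega;C^{\theta-1/p}([0,T];[H,V]_{1-2\theta})),&&\theta\in(\tfrac1p,\tfrac12).
\end{align*}
The constants depend on $(A,B)$ only through $\lambda,\Lambda,M$.
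\end{theorem}

This removes the symmetry condition from \cite{BV}, and both restrictions on the exponents are necessary. For any $\lambda<\Lambda$, Theorem \ref{thm:sharp} provides a constant pair $(A,B)$ with $A=A^*$ for which the estimate fails whenever $\max\{p,q\}\geq2+\kappa$. For a suitable bounded deterministic $f$ one even has $u\notin L^{2+\kappa}(0,T;V)$ almost surely. In particular, Assumption \ref{ass:lin} yields estimates in $L^2(\Omega;L^p(0,T;V))$ exactly for $p<2+\kappa$.

The pair in question is the model of \cite{BrV}, where the failure for $q=p>2+\kappa$ was already observed. Theorem \ref{thm:lin} shows that no coercive pair has a smaller range than this model.

\subsection*{Nonlinear equations}
Theorem \ref{thm:lin} is derived from our main result, Theorem \ref{thm:main}. There $V$ is a reflexive Banach space, and $(A,B)$ is nonlinear and coercive of order $\alpha\in(1,\infty)$. The time integrability of every solution improves from $L^\alpha$ to $L^p$ for all $p<\alpha+\kappa$. Neither monotonicity nor continuity of the operators is used.

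The proofs in \cite{BV,DER} interpolate linear operators. We instead test the equation with $u-P_ru$, where $P_r$ is the projection \emph{in $H$} onto the ball \emph{of $V$} with radius $r$. This leads to an inequality of the form
\[
\E\int_{\{\|u\|>r\}}\big(\lambda\|u\|^\alpha-\Lambda r\|u\|^{\alpha-1}\big)\d t\leq\text{terms involving the data}.
\]
Integration against $\eps r^{\eps-1}\d r$ turns the integrand into $(\lambda-\frac{\eps}{1+\eps}\Lambda)\|u\|^{\alpha+\eps}$. The coefficient is positive precisely when $\eps<\kappa$.

Integrating over level sets in this way is Gehring's device \cite{Geh}. A Gehring argument in the time variable alone was used for deterministic power-law fluids by Bul\'i\v{c}ek, Kaplick\'y and Pra\v{z}\'ak \cite{BKP}. Differentiating the squared distance to a convex set is familiar from invariance criteria, see Arendt, Dier and Ouhabaz \cite{ADO}. In the stochastic case we must show that the It\^o correction vanishes on $\{\|u\|<r\}$, although balls of $V$ typically have no interior in $H$.

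\subsection*{Universal compactness}
The method also reaches the endpoint $p=2$ of the compactness theorem.

\begin{theorem}[Compactness for uniformly integrable data]\label{thm:lincomp}
Let $V\hookrightarrow H$ be compact, and fix $\lambda,\Lambda,M,T$. Consider any family of problems \eqref{eq:LP} satisfying Assumption \ref{ass:lin}. Suppose that the initial laws are tight on $H$ and that the functions $\|f\|_*^2+|g|^2$ are uniformly integrable on $\Omega\times(0,T)$. Then the laws of the solutions are tight on $C([0,T];H)$.
\end{theorem}

By comparison, \cite[Theorem 1.3]{BV} requires $A=A^*$, bounds for $f,g$ in $L^p$, and a bound for $u_0$ in $L^p(\Omega;\X_p)$, with $p>2$. The nonlinear version is Theorem \ref{thm:comp}.

\subsection*{Open problems}
Our ranges are optimal for the classes of operators in the theorems. The examples leave two narrower classes undecided.

\begin{problem}
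What is the optimal range in Theorem \ref{thm:lin} if one also prescribes $|Bv|\leq\beta\|v\|$ with $0<\beta^2<2(\Lambda-\lambda)$? What is it in Theorem \ref{thm:main} for monotone pairs with $\lambda/\Lambda<(1-2/\alpha)^2$?
\end{problem}

\subsection*{Organization of the paper}
Section \ref{sec:main} states the nonlinear results and deduces Theorems \ref{thm:lin} and \ref{thm:lincomp}. Section \ref{sec:ito} contains the It\^o inequality on which everything rests. We prove the estimates in Section \ref{sec:ext}, tightness in Section \ref{sec:tight}, and optimality in Section \ref{sec:sharp}.

\subsection*{Notation}
Real and complex interpolation are written $(\cdot,\cdot)_{\theta,p}$ and $[\cdot,\cdot]_\theta$. The spaces $H^{\theta,p}$ are Bessel potential spaces and $L^{p,r}$ are Lorentz spaces. We set $\|x\|=\infty$ for $x\in H\setminus V$. Filtrations satisfy the usual conditions.

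\section{Main results for nonlinear equations}\label{sec:main}

From now on $V$ is a real separable reflexive Banach space, embedded continuously and densely in a real separable Hilbert space $H$. We study
\begin{equation}\label{eq:P}\tag{P}
\mathrm{d}u+A(t,u)\d t=B(t,u)\d W,\qquad u(0)=u_0.
\end{equation}

\begin{ass}\label{ass:main}
Let $\alpha\in(1,\infty)$, $0<\lambda\leq\Lambda$ and $M\geq0$. Let $\phi\geq0$ be progressively measurable with paths in $L^\alpha(0,T)$. The maps $A\colon[0,T]\times\Omega\times V\to V^*$ and $B\colon[0,T]\times\Omega\times V\to\cL_2(U,H)$ are measurable for the product of the progressive and the Borel $\sigma$-algebra. For all $(t,\omega,v)$ they satisfy
\begin{align}
\lb A(v),v\rb-\tfrac12|B(v)|^2&\geq\lambda\|v\|^\alpha-M|v|^2-\phi^{\alpha-1}\|v\|-\phi^\alpha,\label{eq:C}\\
\|A(v)\|_*&\leq\Lambda\|v\|^{\alpha-1}+\phi^{\alpha-1}.\label{eq:G}
\end{align}
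\end{ass}

The term $\phi^{\alpha-1}\|v\|$ allows one to add a forcing term without changing $\lambda$. A \emph{solution} is an adapted process with paths in $C([0,T];H)\cap L^\alpha(0,T;V)$ which satisfies the integrated form of \eqref{eq:P} in $V^*$. The integrals exist by \eqref{eq:C} and \eqref{eq:G}.

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass:main} hold. Let $p\geq\alpha$ and $q>0$, put $\gamma:=2+p-\alpha$, and suppose that
\begin{equation}\label{eq:range}
\max\{1,q/p\}\,\gamma<2+\kappa.
\end{equation}
Suppose also that
\[
\cD:=\E|u_0|^{2q/\alpha}+\E\|u_0\|_{\X_\gamma}^{\gamma q/p}+\E\|\phi\|_{L^p(0,T)}^q<\infty.
\]
Then every solution of \eqref{eq:P} has a.s.\ paths in $L^p(0,T;V)\cap C([0,T];\X_\gamma)$, and
\begin{equation}\label{eq:main}
\E\sup_{t\leq T}|u(t)|^{2q/\alpha}+\E\sup_{t\leq T}\|u(t)\|_{\X_\gamma}^{\gamma q/p}+\E\|u\|_{L^p(0,T;V)}^q\leq C\cD.
\end{equation}
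If $q=p$ and $0<\beta<\frac12-\frac{\alpha}{2p}$, then also
\begin{equation}\label{eq:holder}
\E\|u\|_{C^\beta([0,T];H)}^{2p/\alpha}\leq C_\beta\cD.
\end{equation}
The constants depend only on $\alpha,\lambda,\Lambda,M,T,p,q$ and, in \eqref{eq:holder}, on $\beta$.
\end{theorem}

For $q\leq p$, condition \eqref{eq:range} reads $p<p_*$, where
\[
p_*:=\alpha+\kappa.
\]
We call $(A,B)$ \emph{monotone} if $\lb A(v)-A(z),v-z\rb\geq\frac12|B(v)-B(z)|^2$ for all $v,z\in V$.

\begin{theorem}[Optimality]\label{thm:sharp}
Let $\alpha>1$ and $0<\lambda<\Lambda$. There are a triple with $V\hookrightarrow H$ compact and a continuous pair $(A,B)$, independent of $(t,\omega)$, which satisfies Assumption \ref{ass:main} with $M=0$, $\phi=0$ and has the following properties.
\begin{enumerate}
\item There is a deterministic $f$ with $\|f(t)\|_*\leq1$ such that the solution for the pair $(A-f,B)$ and $u_0=0$ satisfies $\int_0^T\|u\|^{p_*}\d t=\infty$ a.s.
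\item Let $p\geq\alpha$, $\gamma=2+p-\alpha$ and $\gamma q/p\geq2+\kappa$. On a suitable stochastic basis there is $u_0\in L^\infty(\Omega;\X_\gamma)$ such that the solution for $(A,B)$ satisfies $\E\|u\|_{L^p(0,T;V)}^q=\infty$.
\end{enumerate}
The pair is monotone if $\lambda/\Lambda\geq(1-2/\alpha)^2$. For $\alpha=2$ the space $V$ is Hilbert, the pair is linear, and $A=A^*$.
\end{theorem}

The pair $(A-f,B)$ satisfies Assumption \ref{ass:main} with $\phi=1$ and the same $\lambda,\Lambda$. Hence Theorem \ref{thm:main} fails for every $(p,q)$ violating \eqref{eq:range}. At $p=p_*$ a weak-type estimate survives.

\begin{proposition}[Endpoint]\label{prop:end}
Let Assumption \ref{ass:main} hold with $M=0$ and $\lambda<\Lambda$. Then every solution satisfies
\[
\|u\|_{L^{p_*,\infty}(\Omega\times(0,T);V)}^{p_*}\lesssim_{\alpha,\lambda,\Lambda}\E\|u_0\|_{\X_{2+\kappa}}^{2+\kappa}+\|\phi\|_{L^{p_*,\alpha-1}(\Omega\times(0,T))}^{p_*}.
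\]
\end{proposition}

For compactness the growth constant may depend on $|v|$, as it does in the locally monotone frameworks of \cite{LR,RSZ}.

\begin{theorem}[Universal compactness]\label{thm:comp}
Let $V\hookrightarrow H$ be compact. Fix $\alpha,\lambda,M,T$ and a nondecreasing function $\Lambda\colon[0,\infty)\to[\lambda,\infty)$. Let $(u_i)_{i\in I}$ be solutions of problems \eqref{eq:P}, possibly on different stochastic bases. Suppose that their coefficients $(A_i,B_i,\phi_i)$ satisfy Assumption \ref{ass:main} with \eqref{eq:G} replaced by
\[
\|A_i(v)\|_*\leq\Lambda(|v|)\big(\|v\|^{\alpha-1}+\phi_i^{\alpha-1}\big).
\]
Suppose that the laws of $u_i(0)$ are tight on $H$ and that
\begin{equation}\label{eq:UI}
\lim_{R\to\infty}\sup_{i\in I}\P\Big(\int_0^T\phi_i^\alpha\one_{\{\phi_i>R\}}\d t>\eta\Big)=0\qquad\text{for all }\eta>0.
\end{equation}
Then the laws of $u_i$ are tight on $C([0,T];H)$, and \eqref{eq:UI} holds with $\|u_i\|$ in place of $\phi_i$.
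\end{theorem}

\begin{remark}[Monotone operators]
Assumption \ref{ass:main} consists of the coercivity and growth conditions of the monotone theory. Thus Theorems \ref{thm:main} and \ref{thm:comp} apply to the solutions constructed in \cite{KR} and \cite[Theorem 4.2.4]{LR}, which answers \cite[Problem 1.6]{BV}.

For instance, let $D\subseteq\R^d$ be open and bounded, $\alpha>\max\{1,\frac{2d}{d+2}\}$, $H=L^2(D;\R^N)$, and $V=W_0^{1,\alpha}(D;\R^N)$ with $\|v\|=\|\nabla v\|_{L^\alpha}$. Both theorems cover systems
\[
\mathrm{d}u=\operatorname{div}\mathbf a(t,x,u,\nabla u)\d t+\mathbf b(t,x,u,\nabla u)\d W
\]
whose measurable coefficients satisfy, at $(t,x,y,\xi)$,
\[
|\mathbf a|\leq\Lambda|\xi|^{\alpha-1}+C,\qquad \mathbf a\cdot\xi-\tfrac12|\mathbf b|^2\geq\lambda|\xi|^\alpha-C(1+|y|^2).
\]
\end{remark}

The linear results follow quickly.

\begin{proof}[Proof of Theorems \ref{thm:lin} and \ref{thm:lincomp}]
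Complex spaces are regarded as real ones by taking real parts of the pairings, which changes none of the norms. With $\sigma:=\sqrt{2(\Lambda-\lambda)}$, Assumption \ref{ass:lin} gives $|Bv|\leq\sigma\|v\|+\sqrt{2M}|v|$. Consequently
\[
\operatorname{Re}\lb Av-f,v\rb-\tfrac12|Bv+g|^2\geq\lambda\|v\|^2-2M|v|^2-(\|f\|_*+\sigma|g|)\|v\|-|g|^2.
\]
So the pair $(Av-f,Bv+g)$ satisfies Assumption \ref{ass:main} with $\alpha=2$, the same $\lambda,\Lambda$, and $\phi=\|f\|_*+(1+\sigma)|g|$. Now $\gamma=p$, and \eqref{eq:range} becomes $\max\{p,q\}<2+\kappa$. Theorem \ref{thm:main} gives the first estimate of Theorem \ref{thm:lin}. Theorem \ref{thm:comp} and Markov's inequality give Theorem \ref{thm:lincomp}.

Let $q=p$, and let $A_0\colon V\to V^*$ be the Riesz map. It is positive, self-adjoint and invertible in $V^*$, with $D(A_0^{1-\theta})=[H,V]_{1-2\theta}$ for $\theta\in[0,\frac12]$. By deterministic and stochastic maximal regularity \cite[Proposition 3.1, Theorems 2.5, 3.3 and 3.5]{NVW}, the solution of $\mathrm{d}u+A_0u\d t=\tilde f\d t+\tilde g\d W$ satisfies
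\begin{align*}
&\|u\|_{L^p(\Omega;H^{\theta,p}(0,T;[H,V]_{1-2\theta}))}\\
&\qquad\lesssim\|u_0\|_{L^p(\Omega;\X_p)}+\|\tilde f\|_{L^p(\Omega\times(0,T);V^*)}+\|\tilde g\|_{L^p(\Omega\times(0,T);\cL_2(U,H))}
\end{align*}
for all $p\geq2$ and $\theta\in[0,\frac12)$. We use this with $\tilde f=f+(A_0-A)u$ and $\tilde g=Bu+g$, which have just been estimated. The H\"older bound follows by Sobolev embedding in time.
\end{proof}

\section{An It\^o inequality for the distance to balls of $V$}\label{sec:ito}

\subsection{Distance functionals}
For $r\geq0$ let $K_r:=\{v\in V:\|v\|\leq r\}$. By reflexivity $K_r$ is closed in $H$. Let $P_r\colon H\to K_r$ be the metric projection in $H$, and put $d_r(x):=|x-P_rx|$.

We use two elementary facts. First, $\frac12d_r^2$ is convex and differentiable on $H$, with $1$-Lipschitz gradient $x-P_rx$. Second, $r\mapsto d_r(x)$ is continuous, convex and nonincreasing, vanishes for $r\geq\|x\|$, and tends to zero as $r\to\infty$ because $V$ is dense.

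\begin{definition}
Let $\eps\geq0$. An \emph{$\eps$-weight} is a continuous nondecreasing function $m\colon[0,\infty)\to[0,\infty)$, positive on $(0,\infty)$, such that $r^{-\eps}m(r)$ is nonincreasing. It is \emph{truncated} if it equals a constant $m(\infty)$ for large $r$. Let $\mathrm{d}m$ be the measure which gives mass $m(r)$ to $[0,r]$, and put
\[
\Phi_m(x):=\frac12\int_{[0,\infty)}d_r(x)^2\d m(r),\qquad F(w):=\frac12\int_{[0,w]}(w-r)^2\d m(r).
\]
\end{definition}

Thus $F''=m$ and $F(0)=F'(0)=0$. For $r\leq w$ we have $(r/w)^\eps m(w)\leq m(r)\leq m(w)$. Integrating this gives the first two of the inequalities
\begin{equation}\label{eq:F}
F'(w)\leq wm(w)\leq(1+\eps)F'(w),\qquad wF'(w)\leq(2+\eps)F(w),
\end{equation}
and integrating the second gives the third. We also put
\[
\ell(w):=\int_{[0,w]}r\d m(r)=wm(w)-F'(w).
\]

By Fubini's theorem $\Phi_m(x)=\int m\d\nu_x$, where $\nu_x$ is the measure on $(0,\infty)$ with $\nu_x((r,\infty))=\frac12d_r(x)^2$. Hence $\Phi_m(x)$ is monotone in $m$, and monotone and dominated convergence apply with respect to $m$.

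For $m=1$ we get $\Phi_m(x)=\frac12|x|^2$. Other powers give the trace spaces. This is an instance of the classical relation between approximation and interpolation spaces \cite[Section 7.1]{BL}.

\begin{lemma}\label{lem:trace}
If $m(r)=r^\eps$ and $\gamma=2+\eps$, then $\Phi_m(x)\eqsim_\eps\|x\|_{\X_\gamma}^\gamma$ for all $x\in H$.
\end{lemma}

\begin{proof}
Let $\eps>0$ and $x\neq0$. The $K$-functional is $K(t,x)=\inf_r(d_r(x)+tr)$. If $r(t)$ is the unique solution of $d_r(x)=tr$, then $tr(t)\leq K(t,x)\leq2tr(t)$. Since $r<r(t)$ if and only if $t<d_r(x)/r$,
\[
\int_0^\infty t^{-\eps}K(t,x)^\gamma\frac{\mathrm{d}t}{t}\eqsim\int_0^\infty t\,r(t)^\gamma\d t=\frac\gamma2\int_0^\infty d_r(x)^2r^{\eps-1}\d r.\qedhere
\]
\end{proof}

If $m$ is truncated, then $\Phi:=\Phi_m$ is convex and has the Lipschitz gradient $\nabla\Phi(x)=\int(x-P_rx)\d m(r)$. The next lemma compares $\Phi$ with its scalar model $F$.

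\begin{lemma}\label{lem:Phi}
Let $m$ be a truncated $\eps$-weight.
\begin{enumerate}
\item If $x\in V$ and $w=\|x\|$, then $\nabla\Phi(x)\in V$ and $\|\nabla\Phi(x)-m(w)x\|\leq\ell(w)$.
\item For $x,y\in H$ and $z\in V$,
\[
\Phi(x+y)\leq\Phi(x)+(\nabla\Phi(x),y)+\tfrac12m(\|x\|+\|z\|)|y|^2+\tfrac12m(\infty)|y-z|^2.
\]
\item If $x\in V$ and $w=\|x\|>0$, then
\[
|\nabla\Phi(x)|^2\leq\frac{F'(w)^2}{F(w)}\Phi(x)\leq(2+\eps)\frac{F'(w)}{w}\Phi(x).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $P_rx=x$ for $r\geq w$, we have $\nabla\Phi(x)=m(w)x-\int_{[0,w]}P_rx\d m(r)$. Now use $\|P_rx\|\leq r$.

(2) For $r\leq\|x\|+\|z\|$ use the Lipschitz bound for the gradient in the form
\[
\tfrac12d_r(x+y)^2\leq\tfrac12d_r(x)^2+(x-P_rx,y)+\tfrac12|y|^2.
\]
For larger $r$ both $x$ and $x+z$ lie in $K_r$, so that $x-P_rx=0$ and $d_r(x+y)\leq|y-z|$. Integrate in $r$.

(3) The function $r\mapsto d_r(x)$ is convex and vanishes at $w$. Therefore $h(r):=d_r(x)/(w-r)$ is nonincreasing on $[0,w)$. Consider the probability measure $\mathrm{d}\pi=F'(w)^{-1}(w-r)\d m(r)$ on $[0,w)$. Both $h^2$ and $w-r$ are nonincreasing, so Chebyshev's integral inequality and Jensen's inequality give
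\begin{align*}
2\Phi(x)=F'(w)\int h^2\,(w-r)\d\pi&\geq F'(w)\Big(\int h\d\pi\Big)^2\int(w-r)\d\pi\\
&=2F(w)\Big(\int h\d\pi\Big)^2.
\end{align*}
On the other hand $|\nabla\Phi(x)|\leq\int d_r(x)\d m(r)=F'(w)\int h\d\pi$. This proves the first inequality, and \eqref{eq:F} gives the second.
\end{proof}

\subsection{The It\^o inequality}
In this subsection $u$ is an adapted process with paths in $C([0,T];H)\cap L^\alpha(0,T;V)$ such that
\begin{equation}\label{eq:proc}
u(t)=u_0-\int_0^ta\d s+\int_0^tb\d W.
\end{equation}
Here $a$ and $b$ are progressively measurable with paths in $L^{\alpha'}(0,T;V^*)$ and $L^2(0,T;\cL_2(U,H))$, where $\alpha'=\alpha/(\alpha-1)$. From now on we abbreviate $w(t):=\|u(t)\|$.

\begin{proposition}\label{prop:ito}
Let $m$ be a truncated $\eps$-weight, $\Phi=\Phi_m$, and $N_t:=\int_0^t(\nabla\Phi(u),b\d W)$. Then a.s., for all $t\in[0,T]$,
\begin{equation}\label{eq:ito}
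\Phi(u(t))\leq\Phi(u_0)+\int_0^t\Big[m(w)\big(\tfrac12|b|^2-\lb a,u\rb\big)+\ell(w)\|a\|_*\Big]\d s+N_t.
\end{equation}
\end{proposition}

\begin{proof}
Both sides are continuous, so we may fix $t$. We discretize time as in the proof of It\^o's formula for $|u|^2$ in \cite{KR,LR}.

\textbf{Step 1}: Choice of partitions.

Extend $u|_{(0,t)}$ by zero to $\R$. Approximate it by its values at the left, respectively right, endpoints of the intervals of the grid $h(\vartheta+\mathbb Z)$. In both cases the $\alpha$-th power of the error in $L^\alpha(\R;V)$, averaged over $\vartheta\in(0,1)$, is at most
\[
\sup_{|s|\leq h}\|u(\cdot+s)-u\|_{L^\alpha(\R;V)}^\alpha.
\]
This tends to zero a.s.\ as $h\to0$. So the errors tend to zero in measure on $(0,1)\times\Omega$.

Choosing $\vartheta$ suitably and passing to a subsequence, we obtain a sequence of deterministic partitions $0=t_0<t_1<\dots<t_k<t$ with the following properties. The mesh and $t-t_k$ tend to zero, and $u_j:=u(t_j)\in V$ a.s.\ for $j\geq1$. Moreover,
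\[
u^-:=\sum_{j=1}^{k-1}u_j\one_{(t_j,t_{j+1}]}\quad\text{and}\quad u^+:=\sum_{j=0}^{k-1}u_{j+1}\one_{(t_j,t_{j+1}]}
\]
converge to $u$ in $L^\alpha(0,t;V)$ a.s.

\textbf{Step 2}: A discrete inequality.

Put $Z:=\int_0^\cdot b\d W$ and $\Delta_j:=Z(t_{j+1})-Z(t_j)$. Since $\Phi$ is convex and $\nabla\Phi(u_{j+1})\in V$,
\[
\Phi(u_{j+1})\leq\Phi(u_j+\Delta_j)-\int_{t_j}^{t_{j+1}}\lb a,\nabla\Phi(u_{j+1})\rb\d s.
\]
Fix $\eta>0$ and an orthogonal projection $\Pi$ of $H$ onto a finite-dimensional subspace of $V$. The process $\Pi Z$ is continuous in $V$. Hence a.s.\ $\max_j\|\Pi\Delta_j\|\leq\eta$ for all sufficiently fine partitions. For these, Lemma \ref{lem:Phi}(1) and Lemma \ref{lem:Phi}(2) with $z=\Pi\Delta_j$ yield
\begin{align*}
\Phi(u_k)-\Phi(u_0)\leq{}&\int_0^t\big[\ell(\|u^+\|)\|a\|_*-m(\|u^+\|)\lb a,u^+\rb\big]\d s+\sum_{j<k}(\nabla\Phi(u_j),\Delta_j)\\
&+\frac12\sum_{j<k}m(\|u_j\|+\eta)|\Delta_j|^2+\frac{m(\infty)}2\sum_{j<k}|(1-\Pi)\Delta_j|^2.
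\end{align*}

\textbf{Step 3}: Passage to the limit.

The functions $m$ and $\ell$ are bounded and continuous. So the integral converges a.s.\ to the same expression with $u$ in place of $u^+$. The first sum tends to $N_t$ in probability, because $\nabla\Phi(u)$ is continuous in $H$. In the second sum insert
\[
|\Delta_j|^2=\int_{t_j}^{t_{j+1}}|b|^2\d s+2\int_{t_j}^{t_{j+1}}(Z-Z(t_j),b\d W).
\]
The coefficients $m(\|u_j\|+\eta)$ are bounded and $\cF_{t_j}$-measurable. The stochastic integrals therefore add up to a local martingale, whose quadratic variation tends to zero by uniform continuity of $Z$. Since $u^-\to u$, the second sum tends in probability to $\int_0^tm(w+\eta)|b|^2\d s$. Likewise, the third sum tends to $\int_0^t|(1-\Pi)b|^2\d s$.

Finally let $\eta\to0$ and $\Pi\to1$ strongly in $H$, which is possible by density of $V$.
\end{proof}

\section{Extrapolation up to the critical exponent}\label{sec:ext}

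We recall Lenglart's inequalities \cite[Chapter IV, (4.6) and (4.7)]{RY}. Let $L,D\geq0$ be continuous and adapted, with $D$ nondecreasing. Suppose that $\E\one_\Gamma L_\tau\leq\E\one_\Gamma D_\tau$ for all $\Gamma\in\cF_0$ and all stopping times $\tau\leq T$. Then for $x,y>0$ and $\rho\in(0,1)$,
\begin{equation}\label{eq:lenglart}
\P\Big(\sup_{t\leq T}L_t>x\Big)\leq\frac yx+\P(D_T>y),\qquad\E\sup_{t\leq T}L_t^\rho\lesssim_\rho\E D_T^\rho.
\end{equation}

\subsection{An estimate for general weights}

\begin{proposition}\label{prop:key}
Let $u$ be as in \eqref{eq:proc} and let $\tau\leq T$ be a stopping time. Let $\psi\geq0$ be progressively measurable with paths in $L^\alpha(0,T)$. Suppose that almost everywhere on $[0,\tau]$,
\begin{equation}\label{eq:hyp}
\lb a,u\rb-\tfrac12|b|^2\geq\lambda w^\alpha-\psi^{\alpha-1}w-\psi^\alpha,\qquad\|a\|_*\leq\Lambda w^{\alpha-1}+\psi^{\alpha-1}.
\end{equation}
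Let $\eps\geq0$ and $\rho>0$ satisfy $\max\{1,\rho\}(2+\eps)<2+\kappa$. For an $\eps$-weight $m$ put $G(r):=m(r)r^\alpha$ and
\[
L_t:=\sup_{s\leq t}\Phi_m(u(s))+\int_0^tG(w)\d s,\qquad D_t:=\Phi_m(u_0)+\int_0^tG(\psi)\d s.
\]
Then, with $C$ depending only on $\alpha,\lambda,\Lambda,\eps,\rho$,
\begin{equation}\label{eq:key}
\E L_\tau^\rho\leq C\,\E D_\tau^\rho,\qquad\P(L_\tau>x)\leq\frac{Cy}x+\P(D_\tau>y)\quad(x,y>0).
\end{equation}
\end{proposition}

\begin{proof}
The functions $m(\cdot\wedge R)$ are $\eps$-weights which increase to $m$. By monotone convergence we may assume that $m$ is truncated. All processes are stopped at $\tau$.

\textbf{Step 1}: Drift and quadratic variation.

Put
\[
\mu:=\Lambda-\lambda,\qquad Q:=F'(w)w^{\alpha-1},\qquad e:=m(w)(2\psi^{\alpha-1}w+\psi^\alpha).
\]
By \eqref{eq:F} we have $Q\leq G(w)\leq(1+\eps)Q$. Using \eqref{eq:hyp} and $0\leq\ell(w)=wm(w)-F'(w)$, the integrand in \eqref{eq:ito} is at most
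\begin{equation}\label{eq:drift}
\mu G(w)-\Lambda Q+e\leq-(\Lambda-(1+\eps)\mu)Q+e.
\end{equation}
Next, \eqref{eq:hyp} implies $\frac12|b|^2\leq\mu w^\alpha+2\psi^{\alpha-1}w+\psi^\alpha$. Together with Lemma \ref{lem:Phi}(3), \eqref{eq:F} and $\nabla\Phi(0)=0$, this gives
\begin{equation}\label{eq:qv}
\mathrm{d}[N]\leq|\nabla\Phi(u)|^2|b|^2\d t\leq2(2+\eps)\Phi(u)(\mu Q+e)\d t.
\end{equation}
Finally, for $\eta\in(0,1)$, distinguishing the cases $\psi\leq\eta w$ and $\psi>\eta w$ shows that
\begin{equation}\label{eq:young}
e\leq3\eta^{\alpha-1}G(w)+3\eta^{-1-\eps}G(\psi).
\end{equation}

\textbf{Step 2}: The moment estimate for $\rho\geq1$.

We may assume $\E D_\tau^\rho<\infty$. The condition $\rho(2+\eps)<2+\kappa$ says exactly that
\[
3\delta:=\Lambda-\big(\rho(2+\eps)-1\big)\mu>0.
\]
For $c>0$ define
\[
Y_t:=c+\Phi(u_0)+\int_0^t\big[e-(\Lambda-(1+\eps)\mu-\delta)Q\big]\d s+N_t.
\]
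By \eqref{eq:ito} and \eqref{eq:drift},
\begin{equation}\label{eq:Ylower}
Y_t\geq c+\Phi(u(t))+\delta\int_0^tQ\d s.
\end{equation}
Apply the scalar It\^o formula to $Y^\rho$ and use \eqref{eq:qv} with $\Phi(u)\leq Y$. Since $(1+\eps)+(\rho-1)(2+\eps)=\rho(2+\eps)-1$, we obtain
\begin{equation}\label{eq:Yrho}
\begin{aligned}
\mathrm{d}Y^\rho&\leq\rho Y^{\rho-1}(-2\delta Q+Ce)\d t+\rho Y^{\rho-1}\d N\\
&\leq\rho Y^{\rho-1}(-\delta Q+CG(\psi))\d t+\rho Y^{\rho-1}\d N.
\end{aligned}
\end{equation}
The second line uses \eqref{eq:young} with small $\eta$.

Let $\tau_k:=\tau\wedge\inf\{t:Y_t+[N]_t\geq k\}$ and $Y_*:=\sup_{t\leq\tau_k}Y_t$. Then $Y_*\leq k\vee Y_0$ belongs to $L^\rho(\Omega)$. Put $\Xi:=\E\,Y_*^{\rho-1}(c+D_\tau)$. Taking expectations in \eqref{eq:Yrho} gives
\[
\E\int_0^{\tau_k}Y^{\rho-1}(Q+G(\psi))\d t\leq C\Xi.
\]
By \eqref{eq:qv} and \eqref{eq:young} we have $\mathrm{d}[N]\leq CY(Q+G(\psi))\d t$. Hence \eqref{eq:Yrho} and the Burkholder--Davis--Gundy (BDG) inequality yield
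\[
\E Y_*^\rho\leq C\Xi+C\,\E\Big(Y_*^\rho\int_0^{\tau_k}Y^{\rho-1}(Q+G(\psi))\d t\Big)^{1/2}\leq\tfrac12\E Y_*^\rho+C\Xi.
\]
By H\"older's inequality, $\E Y_*^\rho\leq C\E(c+D_\tau)^\rho$. Use \eqref{eq:Ylower}, and let $k\to\infty$ and $c\to0$.

\textbf{Step 3}: The remaining assertions.

Step 2 with $\rho=1$ applies to $\one_\Gamma(u,a,b,\psi)$ for every $\Gamma\in\cF_0$, and to every stopping time not exceeding $\tau$. So \eqref{eq:lenglart} applies to $L$ and $CD$. This gives the case $\rho<1$ and the bound in probability.
\end{proof}

\subsection{Proof of the main result}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $\eps:=p-\alpha$, $\rho:=q/p$, $a:=A(u)$, $b:=B(u)$ and $\psi:=(\phi^\alpha+M|u|^2)^{1/\alpha}$. Then \eqref{eq:hyp} holds on $[0,T]$. With $\Theta:=w+\psi$ we have $\|a\|_*\lesssim\Theta^{\alpha-1}$ and $|b|^2\lesssim\Theta^\alpha$.

\textbf{Step 1}: The estimate \eqref{eq:main}.

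Let $S_t:=\sup_{s\leq t}|u(s)|^{2/\alpha}$. Proposition \ref{prop:key} with $m(r)=r^\eps$ and Lemma \ref{lem:trace} show that for all stopping times $\tau\leq T$,
\begin{equation}\label{eq:pre}
\E\sup_{t\leq\tau}\|u(t)\|_{\X_\gamma}^{\gamma q/p}+\E\|\Theta\|_{L^p(0,\tau)}^q\lesssim\cD+\E\|S\|_{L^p(0,\tau)}^q.
\end{equation}
It remains to show that $\E S_T^q\lesssim\cD$. Let $\tau_k:=\inf\{s:|u(s)|\geq k\}\wedge T$ and $\tau=t\wedge\tau_k$, so that $\E S_\tau^q<\infty$. We use \eqref{eq:ito} with $m=1$, the BDG inequality with exponent $q/\alpha$, and Young's inequality. Combined with \eqref{eq:pre}, they give
\[
\E S_\tau^q\lesssim\E|u_0|^{2q/\alpha}+\E\|\Theta\|_{L^\alpha(0,\tau)}^q\lesssim\cD+\E\|S\|_{L^p(0,\tau)}^q.
\]
For every $\eta>0$,
\[
\|S\|_{L^p(0,\tau)}^q\leq\eta S_\tau^q+C_\eta\int_0^\tau S_s^q\d s.
\]
For $q\geq p$ this is H\"older's inequality. For $q<p$ it follows from $S_s^p\leq S_\tau^{p-q}S_s^q$ and Young's inequality. Thus
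\[
\E S_{t\wedge\tau_k}^q\lesssim\cD+\int_0^t\E S_{s\wedge\tau_k}^q\d s.
\]
Apply Gronwall's lemma and let $k\to\infty$. This proves \eqref{eq:main}, and also $\E\|\Theta\|_{L^p(0,T)}^q\lesssim\cD$.

\textbf{Step 2}: Continuity in $\X_\gamma$.

We may assume $\eps>0$. Choose $\eps'>\eps$ with $\max\{1,\rho\}(2+\eps')<2+\kappa$. The functions
\[
m_R(r):=r^\eps\min\{r/R,1\}^{\eps'-\eps}
\]
are $\eps'$-weights. They are bounded by $r^\eps$ and decrease to zero as $R\to\infty$. By \eqref{eq:key} and dominated convergence, $\E\sup_t\Phi_{m_R}(u(t))^\rho\to0$. Since $m_R(r)=r^\eps$ for $r\geq R$, it follows that a.s.
\[
\lim_{R\to\infty}\sup_{t\leq T}\int_R^\infty d_r(u(t))^2r^{\eps-1}\d r=0.
\]
Now $d_{2r}(x-y)\leq\min\{|x-y|,d_r(x)+d_r(y)\}$. So Lemma \ref{lem:trace} gives, for all $R>0$,
\[
\|u(t)-u(s)\|_{\X_\gamma}^\gamma\lesssim R^\eps|u(t)-u(s)|^2+\sup_{t'\leq T}\int_R^\infty d_r(u(t'))^2r^{\eps-1}\d r.
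\]
Continuity in $\X_\gamma$ follows from continuity in $H$.

\textbf{Step 3}: H\"older continuity.

Let $q=p$ and $k:=2p/\alpha$. For almost every $s$ we have $u(s)\in V$ a.s. For such $s$ apply \eqref{eq:ito} with $m=1$ to $u-u(s)$ on $[s,s+h]$. The drift is bounded by $C(\Theta^\alpha+\Theta(s)^\alpha)$. After localization, the BDG and Young inequalities give
\begin{align*}
\E|u(s+h)-u(s)|^k&\lesssim\E\Big(\int_s^{s+h}\Theta^\alpha\d t+h\Theta(s)^\alpha\Big)^{k/2}\\
&\lesssim h^{k/2}\,\E\Big(\frac1h\int_s^{s+h}\Theta^p\d t+\Theta(s)^p\Big).
\end{align*}
Hence $\int_0^{T-h}\E|u(s+h)-u(s)|^k\d s\lesssim h^{k/2}\cD$. Together with \eqref{eq:main} this implies $\E\|u\|_{W^{\theta,k}(0,T;H)}^k\lesssim_\theta\cD$ for every $\theta\in(0,\frac12)$. Take $\theta=\beta+1/k$ and use the embedding $W^{\theta,k}\hookrightarrow C^\beta$.
\end{proof}

\subsection{The endpoint}

\begin{proof}[Proof of Proposition \ref{prop:end}]
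Take $m(r)=(r\wedge R)^\kappa$ and write $w_R:=w\wedge R$. Then $\ell(w)=\frac\kappa{1+\kappa}w_R^{1+\kappa}=\frac\lambda\Lambda w_R^{1+\kappa}$. So the integrand in \eqref{eq:ito} is at most
\[
-w_R^\kappa(w-w_R)(\lambda w^{\alpha-1}-\phi^{\alpha-1})+2w_R^{1+\kappa}\phi^{\alpha-1}+w_R^\kappa\phi^\alpha.
\]
Distinguishing whether $\phi^{\alpha-1}\leq\frac\lambda2w^{\alpha-1}$ or not, we see that
\[
(w-w_R)\phi^{\alpha-1}\leq\tfrac\lambda2(w-w_R)w^{\alpha-1}+C\phi^\alpha.
\]
Localize and take expectations. With Lemma \ref{lem:trace} we find
\[
R^{p_*}(\P\otimes\mathrm{d}t)(w>2R)\lesssim\E\|u_0\|_{\X_{2+\kappa}}^{2+\kappa}+\E\int_0^T\big(w_R^{1+\kappa}\phi^{\alpha-1}+w_R^\kappa\phi^\alpha\big)\d t.
\]
The right-hand side increases with $R$. Up to a constant it therefore dominates $y_R^{p_*}$, where $y_R:=\|w_R\|_{L^{p_*,\infty}}<\infty$. By the Hardy--Littlewood rearrangement inequality,
\[
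y_R^{p_*}\lesssim\E\|u_0\|_{\X_{2+\kappa}}^{2+\kappa}+y_R^{1+\kappa}\|\phi\|_{L^{p_*,\alpha-1}}^{\alpha-1}+y_R^\kappa\|\phi\|_{L^{p_*,\alpha}}^\alpha.
\]
Use $L^{p_*,\alpha-1}\hookrightarrow L^{p_*,\alpha}$, absorb $y_R$ by Young's inequality, and let $R\to\infty$.
\end{proof}

\section{Tightness for uniformly integrable data}\label{sec:tight}

Here Proposition \ref{prop:key} is used with bounded weights, so that no higher integrability of the data is needed.

\begin{proof}[Proof of Theorem \ref{thm:comp}]
We drop the index $i$ and put $a:=A(u)$ and $b:=B(u)$. Boundedness and convergence in probability are always meant uniformly in $i$. The hypotheses imply that $|u_0|$ and $\int_0^T\phi^\alpha\d t$ are bounded in probability.

\textbf{Step 1}: Localization.

By \eqref{eq:ito} with $m=1$, \eqref{eq:C} and Young's inequality,
\[
|u(t)|^2\leq Y_t:=|u_0|^2+\int_0^t(C\phi^\alpha+2M|u|^2)\d s+2\int_0^t(u,b\d W).
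\]
Thus $e^{-2Mt}Y_t$ is bounded by $|u_0|^2+C\int_0^t\phi^\alpha\d s$ plus a local martingale starting at zero. By \eqref{eq:lenglart}, $\sup_t|u(t)|$ is bounded in probability.

For $k\geq1$ let $\tau_k:=\inf\{t:|u(t)|\geq k\}\wedge T$. Almost everywhere on $[0,\tau_k]$, condition \eqref{eq:hyp} holds with the constant $\Lambda(k)$ and with $\psi:=C_k(1+\phi)$. The processes $\psi$ again satisfy \eqref{eq:UI}.

\textbf{Step 2}: The paths stay close to a ball of $V$.

Fix $k$ and $0<\eps<\lambda/(\Lambda(k)-\lambda)$. Consider the $\eps$-weights $m(r):=\min\{r/R,1\}^\eps$. The measure $\mathrm{d}m$ is a probability measure on $[0,R]$. In the notation of Proposition \ref{prop:key} we therefore have, for every $r\leq R$,
\begin{align*}
L_{\tau_k}&\geq\tfrac12\sup_{t\leq\tau_k}d_R(u(t))^2+\int_0^{\tau_k}w^\alpha\one_{\{w>R\}}\d t,\\
D_{\tau_k}&\leq(r/R)^\eps\big(|u_0|^2+Tr^\alpha\big)+d_r(u_0)^2+\int_0^T\psi^\alpha\one_{\{\psi>r\}}\d t.
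\end{align*}
As $r\to\infty$, the functions $d_r$ tend to zero uniformly on compact subsets of $H$. Choosing first $r$ and then $R$ large, we see that $D_{\tau_k}\to0$ in probability as $R\to\infty$. The constant in \eqref{eq:key} does not depend on $R$, so the same holds for $L_{\tau_k}$. Since $\P(\tau_k<T)\to0$ uniformly as $k\to\infty$, we conclude that
\begin{equation}\label{eq:close}
\sup_{t\leq T}d_R(u(t))+\int_0^Tw^\alpha\one_{\{w>R\}}\d t\to0\quad\text{in probability as }R\to\infty.
\end{equation}
This contains the last assertion of the theorem.

\textbf{Step 3}: Finite-dimensional approximation.

On $[0,\tau_k]$ we have $\|a\|_*^{\alpha'}+|b|^2\leq C_k(1+w^\alpha+\phi^\alpha)$ almost everywhere. By \eqref{eq:UI} and \eqref{eq:close}, the norm $\|a\|_{L^{\alpha'}(0,T;V^*)}$ is bounded in probability, and $\int_0^T|b|^2\one_{\{|b|>R\}}\d t\to0$ in probability. By \eqref{eq:lenglart}, the processes $Z^R:=\int_0^\cdot\one_{\{|b|>R\}}b\d W$ tend to zero in $C([0,T];H)$ in probability.

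Given $\eta>0$, choose $R$ such that $\sup_td_R(u(t))+\sup_t|Z^R(t)|\leq\eta$ with probability at least $1-\eta$. The set $K_R$ is compact in $H$. So there is an orthogonal projection $\Pi$ onto a finite-dimensional subspace of $V$ with $|v-\Pi v|\leq\eta$ on $K_R$. It extends boundedly to $V^*$. Put
\[
\tilde u(t):=\Pi u_0-\int_0^t\Pi a\d s+\int_0^t\one_{\{|b|\leq R\}}\Pi b\d W.
\]
Then $u-\tilde u=(1-\Pi)u+\Pi Z^R$. Hence $\sup_t|u(t)-\tilde u(t)|\leq2\eta$ with probability at least $1-\eta$.

The processes $\tilde u$ take values in a fixed finite-dimensional space. By H\"older's inequality and Kolmogorov's criterion they are bounded in probability in $C^\beta$ for $\beta<\min\{1/\alpha,1/2\}$. So there is a compact subset of $C([0,T];H)$ whose closed $2\eta$-neighbourhood contains $u$ with probability at least $1-2\eta$, for every $i$. On a complete separable metric space this implies tightness \cite[Chapter 3, Theorem 2.2]{EK}.
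\end{proof}

\section{Optimality of the range}\label{sec:sharp}

Let $\sigma:=\sqrt{2(\Lambda-\lambda)}$ and $[x]^\beta:=|x|^\beta\operatorname{sgn}x$. Take $U=\R$, $H=\ell^2$ with unit vectors $e_n$, and
\[
V:=\Big\{v:\|v\|^\alpha:=\sum_{n\geq1}|nv_n|^\alpha<\infty\Big\}.
\]
Since $|v_n|\leq\|v\|/n$, the embedding $V\hookrightarrow H$ is compact. The dual norm is given by $\|a\|_*^{\alpha'}=\sum_n|a_n/n|^{\alpha'}$. Define
\[
A(v)_n:=\Lambda n[nv_n]^{\alpha-1},\qquad B(v)_n:=\sigma[nv_n]^{\alpha/2}.
\]
For $\alpha=2$ these are the operators $-\Lambda\Delta$ and $\sigma(-\Delta)^{1/2}$ on $(0,\pi)$, written in the sine basis. Up to the boundary condition, this is the model of \cite{BrV}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We have
\[
\lb A(v),v\rb=\Lambda\|v\|^\alpha,\qquad\|A(v)\|_*=\Lambda\|v\|^{\alpha-1},\qquad|B(v)|^2=\sigma^2\|v\|^\alpha.
\]
So Assumption \ref{ass:main} holds with $M=0$ and $\phi=0$. By the Cauchy--Schwarz inequality,
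\[
([x]^{\alpha/2}-[y]^{\alpha/2})^2\leq\frac{\alpha^2}{4(\alpha-1)}(x-y)([x]^{\alpha-1}-[y]^{\alpha-1}).
\]
Thus $(A,B)$ is monotone if $(\Lambda-\lambda)\alpha^2\leq4(\alpha-1)\Lambda$, that is, if $\lambda/\Lambda\geq(1-2/\alpha)^2$. We record that $2\Lambda/\sigma^2=1+\kappa$.

\textbf{Step 1}: Reduction to scalar equations.

Let $f=(nh_n)_{n\geq1}$, where the $h_n$ are indicators of disjoint, possibly empty, intervals. Then $\|f(t)\|_*\leq1$. Let $u_0\in L^\infty(\Omega;H)$. In the variables $x_n:=nu_n$, the equation for $(A-f,B)$ reads
\begin{equation}\label{eq:scalar}
\mathrm{d}x_n=n^2\big(h_n-\Lambda[x_n]^{\alpha-1}\big)\d t+n\sigma[x_n]^{\alpha/2}\d W.
\end{equation}
The drift is continuous and nonincreasing in $x_n$. The diffusion coefficient is locally $\frac12$-H\"older continuous, and coercivity excludes explosion. The Yamada--Watanabe argument \cite[Chapter IX, \S3]{RY} therefore gives a unique strong solution, which is monotone in $h_n$.

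By It\^o's formula and Young's inequality,
\[
\E u_n(t)^2+\E\int_0^t|x_n|^\alpha\d s\lesssim\E u_n(0)^2+\int_0^th_n\d s.
\]
Summing over $n$ shows that $u\in L^\alpha(\Omega\times(0,T);V)$ and $\sup_t\E|u(t)|^2<\infty$. So the equation holds in $V^*$, and $u$ is continuous in $H$ by \cite[Theorem 4.2.5]{LR}. Thus $u$ is the unique solution, and $\|u\|\geq|x_n|$ for every $n$.

\textbf{Step 2}: Proof of (1).

Let $X$ solve \eqref{eq:scalar} on $[0,\infty)$ with $n=1$, $h_1\equiv1$ and $X(0)=0$. By comparison $X\geq0$. It enters $(0,\infty)$ immediately, since it cannot vanish on an interval. On $(0,\infty)$ its scale density and its speed density are, up to constant factors,
\[
x^{1+\kappa}\exp(cx^{1-\alpha})\quad\text{and}\quad x^{-1-p_*}\exp(-cx^{1-\alpha}),\qquad c=\frac2{\sigma^2(\alpha-1)}.
\]
The first is non-integrable at both $0$ and $\infty$, and the second is integrable. Hence $X$ is positive recurrent on $(0,\infty)$, and its invariant law is the normalized speed measure. This law has an infinite moment of order $p_*$. The ergodic theorem for one-dimensional diffusions \cite[Chapter 23]{Kal}, applied to $x^{p_*}\wedge k$ for every $k$, gives
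\[
\frac1t\int_0^tX^{p_*}\d s\to\infty\quad\text{a.s.\ as }t\to\infty.
\]

Fix disjoint nonempty open intervals $I_j\subseteq(0,T)$, $j\geq1$. Choose $n_1<n_2<\dots$ such that
\[
\P\Big(n_j^{-2}\int_0^{n_j^2|I_j|}X^{p_*}\d s\leq j\Big)\leq2^{-j}.
\]
Let $u_0=0$, $h_{n_j}=\one_{I_j}$, and $h_n=0$ for all other $n$. The process $x_{n_j}$ vanishes up to the left endpoint of $I_j$. On $I_j$, with time counted from this endpoint, it has the law of $X(n_j^2\,\cdot)$. Therefore $\P(\int_0^T\|u\|^{p_*}\d t\leq j)\leq2^{-j}$ for every $j$, which proves (1).

\textbf{Step 3}: Proof of (2).

Let $f=0$, and let $Y$ solve \eqref{eq:scalar} on $[0,\infty)$ with $n=1$, $h_1=0$ and $Y(0)=1$. In law, $Y$ is a time change of the geometric Brownian motion
\[
\mathcal E_t:=\exp\big(\sigma W_t-(\Lambda+\sigma^2/2)t\big).
\]
Namely $Y(\int_0^t\mathcal E_s^{2-\alpha}\d s)=\mathcal E_t$, and $Y=0$ after the time $\int_0^\infty\mathcal E_s^{2-\alpha}\d s$ if that is finite. So $\int_0^\infty Y^p\d t$ has the law of $\int_0^\infty\mathcal E_t^\gamma\d t$.

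Dufresne's identity \cite{Duf} states that for $c_1,c_2>0$ the integral $\int_0^\infty e^{c_1W_t-c_2t}\d t$ has the law of $2/(c_1^2\zeta)$, where $\zeta$ is Gamma distributed with shape $2c_2/c_1^2$. In our case the shape is $(2+\kappa)/\gamma\leq q/p$. Hence
\[
\E\Big(\int_0^\infty Y^p\d t\Big)^{q/p}=\infty.
\]

Put $\xi_n:=n^{2/\gamma}$ and $v^{(n)}:=n^{-1}\xi_ne_n$. Since $|v^{(n)}|^2\|v^{(n)}\|^{\gamma-2}=1$, these vectors are bounded in $\X_\gamma$. For the solution starting at $v^{(n)}$, scaling shows that $x_n$ has the law of $\xi_nY(\xi_n^p\,\cdot)$, and all other coordinates vanish. Consequently
\[
\E\|u\|_{L^p(0,T;V)}^q=\E\Big(\int_0^{\xi_n^pT}Y^p\d t\Big)^{q/p}\to\infty\qquad(n\to\infty).
\]
Choose $n_1<n_2<\dots$ such that this moment exceeds $2^j$ for $n=n_j$. Let $u_0$ be independent of $W$ and equal to $v^{(n_j)}$ with probability $2^{-j}$. This proves (2).
\end{proof}

\begin{remark}
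Assumption 1.1 of \cite{BV} also asks for $|Bv|\leq\Lambda\|v\|$. For $\alpha=2$ the example satisfies this whenever $\Lambda^2\geq2(\Lambda-\lambda)$, in particular for $\Lambda\geq2$. A linear change of time achieves this without changing $\kappa$.
\end{remark}

\begin{remark}
In Theorem \ref{thm:lincomp}, tightness of the initial laws is clearly necessary. Also, uniform integrability cannot be weakened to boundedness in $L^2$. Indeed, take $\alpha=2$ and $\lambda=\Lambda=1$ in the model above, with $u_0=0$ and $f=n^2\one_{(0,n^{-2})}e_n$ for large $n$. Then $\|f\|_{L^2(0,T;V^*)}=1$, but the values $u(n^{-2})=(1-e^{-1})e_n$ have no convergent subsequence in $H$.
\end{remark}

\end{document}
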